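\documentclass[fontsize=11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The sharp quenched local limit theorem for a directed random walk on
the backbone of an oriented percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

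\begin{document}
\maketitle

\begin{abstract}
We study the directed random walk on the backbone of supercritical oriented
percolation on $\bZ^d\times\bZ$. Its quenched law at time $n$ is known to be
close in total variation to the annealed law multiplied by a stationary
prefactor. For all $d\ge1$ and $p\in(p_c,1)$ we show that this approximation
holds site by site, and we determine the order of the error. It is $n^{-1/4}$
for $d=1$, $(\log n/n)^{1/2}$ for $d=2$ and $n^{-1/2}$ for $d\ge3$. For $d\ge3$
we identify the leading error term and prove that $\sqrt n$ times the total
variation distance has a positive and finite almost sure limit. We also show
that the environment seen from the particle has only one absolutely continuous
invariant law, and we identify the set on which its density is positive.
\end{abstract}

\section{Introduction}

The directed random walk on the backbone of an oriented percolation cluster
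describes an ancestral lineage in the stationary discrete time contact process.
Birkner, \v{C}ern\'y, Depperschmidt and Gantert \cite{BCDG} proved a quenched
central limit theorem for it. Bethuelsen, Birkner, Depperschmidt and Schl\"uter
proved a quenched local limit theorem, first for $d\ge3$ \cite{BBDS1} and then
for $d\ge1$ \cite{BBDS2}. Their theorem says that a certain $\ell^1$ distance
tends to zero. It gives neither a rate nor the asymptotics at a given site. Here
we obtain both, and we show that our rate is optimal in every dimension.

\subsection{The model and background}

Under $\bP$, let $\omega(x,t)$, $(x,t)\in\bZ^d\times\bZ$, be independent
Bernoulli variables with parameter $p$. Sites with $\omega=1$ are \emph{open}.
We write $\norm\cdot$ for the sup-norm and $|\cdot|$ for the Euclidean norm on
$\bR^d$. The \emph{successors} of $(x,t)$ are the $3^d$ sites $(y,t+1)$ with
$\norm{y-x}\le1$, and a directed path moves from each site to a successor. The
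\emph{backbone} $\cC$ consists of the starting points of infinite open directed
paths. Let $\xi_t(x)$ be the indicator of $\{(x,t)\in\cC\}$. We assume
throughout that $d\ge1$ and $p_c(d)<p<1$, so that
$\theta\coloneqq\bP(\xi_0(0)=1)>0$.

From a site of $\cC$ the walk $(X_t,t)$ jumps to a uniformly chosen successor in
$\cC$. From any other site it jumps to a uniformly chosen successor. The quenched
law of the walk started at $(x,t)$ is $P^{(x,t)}_\omega$, with expectation
$E^{(x,t)}_\omega$. Put
\[
 p_n(x)\coloneqq\bE\bigl[P^{(0,0)}_\omega(X_n=x)\bigr],\qquad
 g_n(x)\coloneqq(2\pi\sigma^2n)^{-d/2}\exp\Bigl(-\frac{|x|^2}{2\sigma^2n}\Bigr),
\]
where $\sigma^2>0$ is the variance in the annealed central limit theorem.

Shifts act by $\sigma_{(y,s)}\omega(x,t)=\omega(x+y,t+s)$. The environment seen
from the particle has the transition operator
$\mathfrak Rf(\omega)=E^{(0,0)}_\omega[f(\sigma_{(X_1,1)}\omega)]$, and a
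probability measure $Q$ is \emph{invariant} if $Q\mathfrak R=Q$. In
\cite{BBDS1,BBDS2} an invariant $Q\ll\bP$ is constructed whose density $\varphi$
satisfies
\begin{equation}\label{eq:old}
 \Delta_n\coloneqq\sum_{x\in\bZ^d}\bigl|P^{(0,0)}_\omega(X_n=x)
 -p_n(x)\varphi(\sigma_{(x,n)}\omega)\bigr|\longrightarrow0\qquad\bP\text{-a.s.}
\end{equation}
It is shown there to be unique among the invariant measures whose densities have
a certain concentration property. Let $\widetilde\Omega$ be the event that a
doubly infinite open directed path passes through $(0,0)$. It is noted in
\cite{BBDS1} that $Q(\widetilde\Omega)=1$. That paper asks whether uniqueness
holds without the concentration property, whether $Q$ is equivalent to
$\bP(\,\cdot\mid\widetilde\Omega)$, and whether $\bP\mathfrak R^n$ converges.

\subsection{Main results: pointwise asymptotics and sharp rates}

All three questions have a positive answer.

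\begin{thm}[Invariant measure]\label{thm:Q}
There is exactly one invariant probability measure $Q\ll\bP$. Its density
$\varphi$ has all moments, and $\{\varphi>0\}=\widetilde\Omega$ up to a
$\bP$-null set. For every probability measure $Q'\ll\bP$ we have
$Q'\mathfrak R^n\to Q$ in total variation.
\end{thm}

In particular $\varphi$ is the function in \eqref{eq:old}. Let $\norm\cdot_q$ be
the norm of $L^q(\bP)$ and, for $n\ge2$, let
\[
 r_n\coloneqq\begin{cases}n^{-1/4},&d=1,\\ (\log n/n)^{1/2},&d=2,\\
 n^{-1/2},&d\ge3.\end{cases}
\]
Thus $nr_n^2$ is comparable to $\sum_{t=1}^nt^{-d/2}$. Spatial decay is measured
by the weight
\[
 W_n(x)\coloneqq(n+1)^{-d/2}\Bigl(1+\frac{\norm x}{\sqrt{n+1}}\Bigr)^{-A},
 \qquad A>d.
\]

\begin{thm}[Pointwise quenched local limit theorem]\label{thm:main}
For all $q<\infty$ and $A>d$ there is $C<\infty$ such that, for all $n\ge2$ and
$x\in\bZ^d$,
\begin{equation}\label{eq:main}
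 \bigl\lVert P^{(0,0)}_\omega(X_n=x)-g_n(x)\varphi(\sigma_{(x,n)}\omega)
 \bigr\rVert_q\le Cr_nW_n(x).
\end{equation}
The same holds with $p_n$ in place of $g_n$. For every $\varepsilon>0$, almost
surely,
\begin{equation}\label{eq:as}
 \Delta_n+n^{d/2}\sup_x\bigl|P^{(0,0)}_\omega(X_n=x)
 -g_n(x)\varphi(\sigma_{(x,n)}\omega)\bigr|=O(n^\varepsilon r_n).
\end{equation}
\end{thm}

\begin{thm}[The rate is optimal]\label{thm:lower}
For $1\le q<\infty$ there are $c,C\in(0,\infty)$ such that
$cr_n\le\norm{\Delta_n}_q\le Cr_n$ for all large $n$. This remains true if $p_n$
is replaced by $g_n$ in $\Delta_n$.
\end{thm}

For $d\ge3$ we also find the exact almost sure asymptotics in \eqref{eq:old}.

\begin{thm}[The first correction]\label{thm:second}
Let $d\ge3$. There are $\delta>0$ and $\bR^d$-valued random variables
$\chi,\Psi$ with all moments such that, for all $q<\infty$ and $A>d$,
\begin{multline}\label{eq:second}
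 \bigl\lVert P^{(0,0)}_\omega(X_n=x)-g_n(x)\varphi(\sigma_{(x,n)}\omega)\\
 -\nabla g_n(x)\cdot\bigl(\Psi(\sigma_{(x,n)}\omega)
 -\chi(\omega)\varphi(\sigma_{(x,n)}\omega)\bigr)\bigr\rVert_q
 \le Cn^{-1/2-\delta}W_n(x).
\end{multline}
With $\Gamma(v)\coloneqq\sqrt{2/(\pi\sigma^2)}\;\bE|\Psi-v\varphi|$ for
$v\in\bR^d$, we have
\[
 \lim_{n\to\infty}\sqrt n\,\Delta_n(\omega)=\Gamma(\chi(\omega))\in(0,\infty)
 \qquad\text{for $\bP$-almost every $\omega$.}
\]
\end{thm}

\paragraph{Related literature}
The proofs in \cite{BBDS1,BBDS2} adapt the multiscale method developed for
ballistic walks by Berger, Cohen and Rosenthal \cite{BCR} and Peretz \cite{Per}.
They rest on intersection estimates for two walks, which we do not use.

More is known for environments that are independent in time. There the invariant
density is a martingale limit \cite{RAS}, and the quenched mean fluctuates on
the scale $n^{1/4}$ if $d=1$ \cite{BRAS}. For weak disorder and $d\ge3$,
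Boldrighini, Minlos and Pellegrinotti \cite{BMP} found a random correction to
the central limit theorem, of which $\chi$ is an analogue. Dunlap and Gu
\cite{DG} proved a local limit theorem with a stationary prefactor for
stochastic flows. The present environment is neither independent in time nor
elliptic, and $p$ may be arbitrarily close to $p_c$.

Our regeneration times are a variant of those in \cite{BCDG}, which build on
work of Kuczek and of Neuhauser. Section~\ref{sec:nash} adapts the method of
Nash \cite{Nash}; see \cite{MO} for a version in degenerate reversible dynamic
media. Two ideas come from quantitative homogenisation. Fluctuations can be
bounded through single-site influences and gradient estimates \cite{GO}, and any
algebraic rate of homogenisation yields Lipschitz estimates, which in turn yield
optimal rates \cite{AKM}. Apart from textbook results, the only fact that we
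quote is the percolation estimate \eqref{eq:life}.

\paragraph{Outlook and open questions}
For $d\le2$ we determine the order of $\Delta_n$ in every $L^q$, but the almost
sure bound \eqref{eq:as} loses a factor $n^\varepsilon$. We do not know the exact
almost sure order in these dimensions. We also do not prove \eqref{eq:main} with
a Gaussian weight in place of $W_n$.

\paragraph{Outline of the paper}
Section~\ref{sec:main} states four propositions and derives
Theorems~\ref{thm:Q} and~\ref{thm:main} from them. The remaining sections are
organised as follows.

\smallskip\noindent\emph{Averaging over the past:} In Section~\ref{sec:ann} we
describe the law of $X_t$ given the environment from time $t$ onwards. This
produces a weight $\psi$ which is at least one on the whole backbone.

\smallskip\noindent\emph{A priori bounds:} In Section~\ref{sec:nash} we expose
the environment backwards in time and run Nash's argument with the weight
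$\psi$. A Poincar\'e inequality is then needed only in conditional expectation,
and in that form it follows from the FKG inequality.

\smallskip\noindent\emph{Bootstrap:} A gradient bound for the quenched kernel
gives a rate in the local limit theorem (Section~\ref{sec:fluct}). Any algebraic
rate gives the optimal gradient bound (Section~\ref{sec:grad}).

\smallskip\noindent\emph{Sharpness:} Sections~\ref{sec:lower}
and~\ref{sec:second} contain the proofs of Theorems~\ref{thm:lower}
and~\ref{thm:second}.

\section{Proofs of the main results}\label{sec:main}

Unless stated otherwise $q\in[2,\infty)$ is arbitrary, and an estimate
containing $W$ is asserted for every $A>d$. Constants may depend on $d,p,q,A$
and on other fixed exponents. We often use
\[
 W_n(x+z)\le W_n(x)\Bigl(1+\frac{\norm z}{\sqrt{n+1}}\Bigr)^A,\qquad
 \sum_xW_n(x)\le C,\qquad \sum_xW_n(x)^2\le C(n+1)^{-d/2}.
\]
A sequence is \emph{negligible} if it decays faster than every power of $n$. The
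norm of $\ell^1(\bZ^d)$ is $|\cdot|_1$, and $g_0$ is the unit mass at $0$. Set
\begin{gather*}
 \cG_t\coloneqq\sigma(\omega(x,s):x\in\bZ^d,\ s\ge t),\qquad
 P_{s,t}(x,y)\coloneqq P^{(x,s)}_\omega(X_t=y),\\
 K_t\coloneqq P_{t,t+1},\qquad \nu_t(y)\coloneqq\bE[P_{0,t}(0,y)\mid\cG_t].
\end{gather*}
The kernel $P_{s,t}$ is $\cG_s$-measurable. Measures act on kernels from the
left. For $f\in\{\psi,\varphi,\Psi\}$ we abbreviate
$f_t(x)\coloneqq f(\sigma_{(x,t)}\omega)$.

\begin{prop}\label{prop:psi}
There is a $\cG_0$-measurable $\psi$ with all moments and mean one such that
$\psi\ge1$ on $\{\xi_0(0)=1\}$, $\psi=0$ on $\{\xi_0(0)=0\}$, and
\begin{align}
 \bE[(\psi_tK_t)(y)\mid\cG_{t+1}]&=\psi_{t+1}(y),\label{eq:inv}\\
 \norm{\nu_n(y)-g_n(y)\psi_n(y)}_q&\le Cn^{-1/2}W_n(y).\label{eq:nu}
\end{align}
\end{prop}

By \eqref{eq:inv},
\[
 M_m\coloneqq\sum_x\psi_{-m}(x)P_{-m,0}(x,0),\qquad m\ge0,
\]
is a non-negative martingale for the filtration $(\cG_{-m})_{m\ge0}$. We
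\emph{define} $\varphi$ as its almost sure limit. For a unit coordinate vector
$e$ let
\[
 R_n(y)\coloneqq P_{0,n}(0,y)-g_n(y)\varphi_n(y),\quad
 \rho^e_n(y)\coloneqq P_{0,n}(e,y)-P_{0,n}(0,y),\quad
 D^e_n\coloneqq\sum_yy\rho^e_n(y).
\]
We usually omit the superscript $e$.

\begin{defn}
The \emph{gradient bound} $\mathrm G(q,\beta)$ is the statement that, for every
$A$, we have $\norm{\rho_n(y)}_q\le C(n+1)^{-\beta}W_n(y)$ for all $n\ge0$ and
$y\in\bZ^d$.
\end{defn}

\begin{prop}\label{prop:nash}
For every $\varepsilon>0$ and all $n\ge1$,
\begin{equation}\label{eq:apriori}
 \norm{M_n}_q\le Cn^\varepsilon,\qquad
 \bigl\lVert\max_xP_{0,n}(x,y)\bigr\rVert_q\le Cn^{-d/2+\varepsilon}.
\end{equation}
Moreover, $\mathrm G(3,3/10)$ holds.
\end{prop}

\begin{prop}\label{prop:fluct}
Suppose that $\mathrm G(q',\beta)$ holds for some $q'>q$ and
$\beta\in(1/4,1/2]$. Then
\[
 \norm{\varphi-M_n}_q\le Cn^{1/2-\beta-d/4},\qquad
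 \norm{R_n(y)}_q\le Cn^{1/2-\beta}r_nW_n(y)\qquad(n\ge2).
\]
\end{prop}

\begin{prop}\label{prop:grad}
Suppose that, for some $\alpha\in(0,1/2]$ and all $n\ge1$,
\begin{equation}\label{eq:alpha}
 \norm{\varphi-M_n}_{2q}\le Cn^{-\alpha},\qquad
 \norm{R_n(y)}_{2q}\le Cn^{-\alpha}W_n(y).
\end{equation}
Then $\mathrm G(q,1/2)$ holds, and $D^e_n$ converges in $L^q$ to a limit $D^e$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:nash} and~\ref{prop:fluct} give
\[
 \norm{\varphi-M_n}_2\le Cn^{-1/20},\qquad
 \norm{R_n(y)}_2\le Cn^{-1/20}W_n(y).
\]
Fix $q$. For $n\le n'\le2n$ we interpolate between
$\norm{M_{n'}-M_n}_2\le Cn^{-1/20}$ and
$\norm{M_{n'}-M_n}_{4q}\le Cn^\varepsilon$, with $\varepsilon$ small. Summation
over dyadic scales gives the first bound in \eqref{eq:alpha} for some
$\alpha=\alpha(q)>0$. In particular $\varphi$ has all moments, so
\eqref{eq:apriori} gives $\norm{R_n(y)}_{4q}\le Cn^{-d/2+\varepsilon}$. Another
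interpolation gives the second bound in \eqref{eq:alpha}, because $A$ is
arbitrary in the $L^2$ estimate.

By Proposition~\ref{prop:grad}, $\mathrm G(q,1/2)$ holds for every $q$. A second
application of Proposition~\ref{prop:fluct} yields \eqref{eq:main} and
\begin{equation}\label{eq:Mrate}
 \norm{\varphi-M_n}_q\le Cn^{-d/4}.
\end{equation}
Taking expectations in \eqref{eq:nu} gives $|p_n-g_n|\le Cn^{-1/2}W_n$, so $g_n$
may be replaced by $p_n$. Summing over $y$, we get
$\norm{\Delta_n}_q\le Cr_n$ and
$\bE\sup_y|n^{d/2}R_n(y)|^q\le Cn^{d/2}r_n^q$. Now \eqref{eq:as} follows from
Markov's inequality with large $q$ and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
If $Q'$ has density $f$, then by shift invariance $Q'\mathfrak R^n$ has density
\[
 \cL^nf\coloneqq\sum_xf(\sigma_{(x,-n)}\omega)P_{-n,0}(x,0).
\]
The operator $\cL$ is a contraction of $L^1(\bP)$, and $\cL M_m=M_{m+1}$. By
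\eqref{eq:Mrate}, $\cL\varphi=\varphi$ and $\bE\varphi=1$. Hence
$dQ\coloneqq\varphi\,d\bP$ is invariant, and $\varphi_sP_{s,t}=\varphi_t$.

If $f$ depends on finitely many sites, \eqref{eq:main} gives
\[
 \Norm{\cL^nf-\varphi\sum_xg_n(x)f(\sigma_{(x,-n)}\omega)}_1\le Cr_n\sup|f|,
\]
and the sum over $x$ tends to $\bE f$ in $L^2$. Thus $\cL^nf\to\varphi\,\bE f$
in $L^1$. By density this extends to all $f\in L^1$, which proves convergence
and uniqueness.

It remains to identify $\{\varphi>0\}$. Let $\cF_j=\cG_{-j^2}$. Let
$A_j\in\cF_j$ be the event that $\xi_0(0)=1$ and that some site $(x,-j^2)$ is
joined to $(0,0)$ by an open path. On $A_j$ let $x_j$ be the lexicographically
first such $x$. The events $A_j$ decrease to $\widetilde\Omega$, and
$M_{j^2}=0$ off $A_j$. So $\varphi=0$ off $\widetilde\Omega$.

For the converse put $V_j(x)=M_{2j+1}(\sigma_{(x,-j^2)}\omega)$, which is
$\cF_{j+1}$-measurable. By \eqref{eq:Mrate} with large $q$, a union bound and
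the Borel--Cantelli lemma, almost surely for all large $j$,
\[
 |V_j(x)-\varphi_{-j^2}(x)|\le\tfrac14\quad\text{and}\quad
 \bE[V_j(x)^2\mid\cF_j]\le j\qquad\text{for all }\norm x\le j^2.
\]
On $A_j$ we have $\bE[V_j(x_j)\mid\cF_j]=\psi_{-j^2}(x_j)\ge1$. By the
Paley--Zygmund inequality, $\bP(V_j(x_j)\ge1/2\mid\cF_j)\ge1/(4j)$ on $A_j$ for
all large $j$. By L\'evy's conditional Borel--Cantelli lemma, almost surely on
$\widetilde\Omega$ we have $V_j(x_j)\ge1/2$ infinitely often. For a large such
$j$, $\varphi\ge\varphi_{-j^2}(x_j)P_{-j^2,0}(x_j,0)>0$.
\end{proof}

\section{Annealed estimates and the proof of Proposition~\ref{prop:psi}}
\label{sec:ann}

For $t\le T$ let $\xi^T_t(x)$ be the indicator that there is a directed path
from $(x,t)$ to level $T$ whose sites before time $T$ are all open. The field
$\xi^T$ is independent of $\cG_T$ and decreases to $\xi^\infty\coloneqq\xi$. For
every $p>p_c$, \cite[Lemma~A.1]{BCDG} gives
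\begin{equation}\label{eq:life}
 \bP\bigl(\xi^T_t(x)\ne\xi_t(x)\bigr)\le Ce^{-c(T-t)}.
\end{equation}

Give each site an independent uniform ordering of its successors. For
$0\le T\le\infty$ define a path $\gamma^T$ from $(0,0)$ to level $T$ as follows.
From a site with $\xi^T=1$ it moves to the first successor with $\xi^T=1$. From
any other site it moves to the first successor. Then $X\coloneqq\gamma^\infty$
has quenched law $P^{(0,0)}_\omega$. The endpoint $Z_t\coloneqq\gamma^t_t$ is
measurable for the $\sigma$-algebra $\mathcal H_t$ generated by the environment
and the orderings strictly before time $t$. We have
\begin{equation}\label{eq:consistent}
 t\le T\le\infty,\quad\xi^T_t(Z_t)=1\qquad\Longrightarrow\qquad
 \gamma^T=\gamma^t\text{ on }[0,t].
\end{equation}
Indeed, from any of its sites with $\xi^t=1$, the path $\gamma^t$ runs through
open sites to $(Z_t,t)$. So $\xi^T=\xi^t$ along $\gamma^t$. Since
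$\xi^T\le\xi^t$ everywhere, both paths make the same choices.

Call $t\ge0$ a \emph{regeneration time} if $\xi_t(Z_t)=1$. List these times as
$T_0<T_1<\cdots$.

\begin{lem}\label{lem:reg}
For $s,t\ge0$, the probability that $[t,t+s]$ contains no regeneration time is
at most $Ce^{-cs}$. The increments of $(T_i,X_{T_i})_{i\ge0}$ are i.i.d.\ and
independent of $(T_0,X_{T_0})$.
\end{lem}

\begin{proof}
Let $t_0=t$ and $t_{i+1}=\inf\{T>t_i:\xi^T_{t_i}(Z_{t_i})=0\}$. These are
$(\mathcal H_T)$-stopping times. Given $\mathcal H_{t_i}$ and $t_i<\infty$, the
increment $t_{i+1}-t_i$ has a fixed law, with mass $\theta$ at infinity. By
\eqref{eq:life}, $\bE[e^{c(t_1-t_0)};t_1<\infty]<1$ for small $c>0$. The last
finite $t_i$ is a regeneration time. Summing a geometric series shows that its
distance from $t$ has a bounded exponential moment.

Suppose that $t$ is a regeneration time. By \eqref{eq:consistent}, a time $s<t$
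is then a regeneration time if and only if $\xi^t_s(Z_s)=1$. So an event that
prescribes $(T_j,X_{T_j})_{j\le i}$, with last value $(t,z)$, is the
intersection of an event in $\mathcal H_t$ with $\{\xi_t(z)=1\}$. On this event
all $\gamma^T$, $T\ge t$, pass through $(z,t)$, and continue as in the
construction started there. The subsequent increments therefore have the law of
the increments under $\bP(\,\cdot\mid T_0=0)$, whatever the prescribed values.
\end{proof}

Let $(\tau,\Upsilon)$ be distributed as an increment. Then
$\norm\Upsilon\le\tau$, the time $\tau$ has exponential tails, and the law is
invariant under the symmetries of $\bZ^d$. Both $X$ and $\gamma^n$ pass through
the last regeneration point up to time $n$. Lemma~\ref{lem:reg} and the maximal
inequality for centred i.i.d.\ sums therefore give
$\bE\norm{X_n}^q+\bE\norm{Z_n}^q\le Cn^{q/2}$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{eq:tail}
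 \bP(\norm{Z_n}>n^{1/2+\varepsilon})\quad\text{and}\quad
 \bigl\lVert P^{(0,0)}_\omega(\norm{X_n}>n^{1/2+\varepsilon})\bigr\rVert_q
 \quad\text{are negligible.}
\end{equation}
Put $u_t(z)=\bP(Z_t=z)$ and $u^\circ_t(z)=\bP(\xi^t_0(0)=1,Z_t=z)$, with $u_t=0$
for $t<0$.

\begin{lem}\label{lem:llt}
With $\sigma^2=\bE\Upsilon_1^2/\bE\tau$ we have, for $t\ge1$,
\[
 \sup_z|u^\circ_t(z)-\theta g_t(z)|\le Ct^{-d/2-1},\qquad
 |u_t(z)-g_t(z)|\le Ct^{-3/4}W_t(z).
\]
\end{lem}

\begin{proof}
The probability of a regeneration at $(z,t)$ is $\theta u_t(z)$. Its conditional
probability given $T_0=0$ is $u_t^\circ(z)$. With
$F(s,w)=\bE[s^\tau e^{iw\cdot\Upsilon}]$, the Fourier transforms thus satisfy
\[
 \sum_{t\ge0}s^t\hat u^\circ_t(w)=\frac1{1-F(s,w)},\qquad
 \sum_{t\ge0}s^t\hat u_t(w)
 =\frac{\bE[s^{T_0}e^{iw\cdot X_{T_0}}]}{\theta(1-F(s,w))}.
\]
The expectations are analytic near $\{|s|\le1\}\times[-\pi,\pi]^d$. Every value
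$(1,z)$ with $\norm z\le1$ has positive probability for $(\tau,\Upsilon)$. So
the only zero of $1-F$ on this set is $(1,0)$, where $\partial_sF=\bE\tau>0$.
For small $w$ there is a unique nearby zero $s(w)$, which is simple and analytic
in $w$. By symmetry and differentiation,
$\log s(w)=\sigma^2|w|^2/2+O(|w|^4)$.

Apply Cauchy's formula on a circle of radius slightly larger than one. For small
$w$, each of the two transforms has the form $a(w)s(w)^{-t}+O(e^{-ct})$, with
$a$ analytic and even. For all other $w$ it is $O(e^{-ct})$. The total masses
show that $a(0)=\theta$ for $u^\circ$ and $a(0)=1$ for $u$. Fourier inversion
gives the uniform error $Ct^{-d/2-1}$ in both cases. The weighted bound follows
from this if $\norm z\le t^{1/2+1/(4A)}$. Otherwise it follows from
\eqref{eq:tail} and $\norm{Z_t}\le t$.
\end{proof}

As a consequence, for $s,t\ge0$ and $\norm{b-z}\le s$,
\begin{equation}\label{eq:smooth}
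 |u_{t-s}(b)-g_t(z)|\le C(1+s)^C(t+1)^{-1/2}W_t(z).
\end{equation}
For $s\le t/2$ use the lemma and differentiate the Gaussian. For $s>t/2$ bound
the two terms separately.

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
Start the construction at $(b,t-s)$. Let $\pi^s_t(b,a)$ be the conditional
probability, given $\cG_t$, that $X_t=a$ and that $t-s$ is the only regeneration
time in $[t-s,t]$. Define $\bar\pi^s_t(b,a)$ in the same way, but with no
regeneration time in $[t-s,t]$. These variables have three properties.
\begin{enumerate}
\item[(i)] They vanish unless $\norm{a-b}\le s$. They depend only on
$(\xi_t(x):\norm{x-b}\le s)$, since these values and $\mathcal H_t$ determine
$\xi$ in the forward cone of $(b,t-s)$ up to time $t$.
\item[(ii)] Their $L^q$ norms are at most $Ce^{-cs}$, by Lemma~\ref{lem:reg} and
because they lie in $[0,1]$.
\item[(iii)] We have $\pi^0_t(a,a)=\xi_t(a)$, and $\pi^s_t(b,a)=0$ if
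$\xi_t(a)=0$.
\end{enumerate}
Decomposition at the last regeneration time in $[0,t]$ gives
\begin{equation}\label{eq:expansion}
 \nu_t(a)=\sum_{s\ge0}\sum_bu_{t-s}(b)\pi^s_t(b,a)+\bar\pi^t_t(0,a).
\end{equation}
Define $\psi_t(a)\coloneqq\sum_{s\ge0}\sum_b\pi^s_t(b,a)$. Its moments are
finite by (i) and (ii), and its pointwise properties follow from (iii).
Inserting \eqref{eq:smooth} into \eqref{eq:expansion} proves \eqref{eq:nu}.
Summing the shifted identity \eqref{eq:expansion} over all starting points gives
\begin{equation}\label{eq:sumstart}
 \sum_x\bE[P_{t-N,t}(x,a)\mid\cG_t]
 =\sum_{s\le N}\sum_b\pi^s_t(b,a)+\sum_x\bar\pi^N_t(x,a)
 \xrightarrow[N\to\infty]{L^q}\psi_t(a).
\end{equation}
The left side has mean one, so $\bE\psi=1$. Multiplying by $K_t(a,y)$, summing
over $a$ and conditioning on $\cG_{t+1}$ gives \eqref{eq:inv}.
\end{proof}

We also need the influence of a single site. Let $\partial_{z,t}f$ be the value
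of $f$ with $(z,t)$ open minus its value with $(z,t)$ closed. Since $0<p<1$, we
have $\norm{\partial_{z,t}f}_q\le C\norm f_q$. Put
$J^\psi_{z,t}=\partial_{z,t}(\psi_tK_t)$ and
$J^\nu_{z,t}=\partial_{z,t}(\nu_tK_t)$, with $J^\nu_{z,t}=0$ for $t<0$.

\begin{lem}\label{lem:J}
Both $J^\psi_{z,t}$ and $J^\nu_{z,t}$ have total mass zero, and
$J^\psi_{z,t}(a)=0$ if $\xi_{t+1}(a)=0$. Moreover,
$\norm{J^\psi_{z,t}(a)}_q\le Ce^{-c\norm{a-z}}$ and, for $t\ge0$,
\[
 \norm{J^\nu_{z,t}(a)-g_t(z)J^\psi_{z,t}(a)}_q
 \le Ce^{-c\norm{a-z}}(t+1)^{-1/2}W_t(z).
\]
\end{lem}

\begin{proof}
Changing $\omega(z,t)$ affects $\xi_t(x)$ and $K_t(x,\cdot)$ only for $x=z$. By
(i), $\partial_{z,t}(\pi^s_tK_t)(b,a)$ vanishes unless $\norm{b-z}\le s$ and
$\norm{a-z}\le2s+1$. The same holds for $\bar\pi$. The two estimates now follow
from (ii), \eqref{eq:smooth} and \eqref{eq:expansion}. In both configurations
$\psi_tK_t$ is supported on $\{a:\xi_{t+1}(a)=1\}$, and this set is unchanged.

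The mass of $J^\nu_{z,t}$ is zero because $\nu_tK_t$ is a probability measure.
Likewise, apply $K_t$ and then $\partial_{z,t}$ to the left side of
\eqref{eq:sumstart}. Only finitely many $x$ contribute, each with mass zero. By
the bounds just used, the result converges to $J^\psi_{z,t}$ in expected
$\ell^1$ norm.
\end{proof}

Let $(N_t)$ be an $L^q$ martingale for $(\cG_t)$ as $t$ decreases. Expose the
sites of each level one by one in a fixed order $\prec$. Then
$N_t-N_{t+1}=\sum_z\mathsf d_{z,t}$ in $L^q$, with martingale differences
\[
 \mathsf d_{z,t}=(\omega(z,t)-p)\,
 \bE\bigl[\partial_{z,t}N_t\bigm|\cG_{t+1},(\omega(z',t))_{z'\prec z}\bigr].
\]
For $s<s'$ the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:burk}
 \norm{N_s-N_{s'}}_q^2
 \le C\Norm{\sum_{s\le t<s'}\sum_z\mathsf d_{z,t}^2}_{q/2}
 \le C\sum_{s\le t<s'}\sum_z\norm{\partial_{z,t}N_t}_q^2.
\end{equation}

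\section{A Nash argument: proof of Proposition~\ref{prop:nash}}\label{sec:nash}

Write $h_m(x)=P_{-m,0}(x,0)$. This function takes values in $[0,1]$, vanishes
for $\norm x>m$, and satisfies $h_{m+1}=K_{-m-1}h_m$. For integers $k,L\ge1$ put
\[
 Y_m=\sum_x\psi_{-m}(x)h_m(x)^{2k},\qquad
 \cE_m=\sum_{\norm{a-b}\le L}\xi_{-m}(a)\xi_{-m}(b)
 \bigl(h_m(a)^k-h_m(b)^k\bigr)^2.
\]
Note that $Y_m\le M_m$.

\begin{lem}[Conditional Poincar\'e inequality]\label{lem:poinc}
The process $Y$ is a supermartingale and, for all large $L$,
\begin{equation}\label{eq:poinc}
 \cE_m\le CL^{5d+2}\bigl(Y_m-\bE[Y_{m+L^2}\mid\cG_{-m}]\bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:potential}
 \bE\Bigl[\sum_{j\ge m}\cE_j\Bigm|\cG_{-m}\Bigr]\le CL^{5d+4}Y_m.
\end{equation}
\end{lem}

\begin{proof}
For $(x,-m-1)\in\cC$, let $o_{m+1}(x)$ be the oscillation of $h_m^k$ over the
successors of this site in $\cC$. Off $\cC$ put $o_{m+1}(x)=0$. With
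$K=K_{-m-1}$, Jensen's inequality gives
\[
 K(h_m^{2k})-h_{m+1}^{2k}\ge K(h_m^{2k})-(K(h_m^k))^2\ge3^{-2d}o_{m+1}^2.
\]
We sum this against $\psi_{-m-1}\ge\xi_{-m-1}$ and use \eqref{eq:inv} to get
\begin{equation}\label{eq:dissip}
 Y_m-\bE[Y_{m+1}\mid\cG_{-m}]
 \ge3^{-2d}\,\bE\Bigl[\sum_xo_{m+1}(x)^2\Bigm|\cG_{-m}\Bigr].
\end{equation}
The value $h_{m+1}(x)$ is an average over the successors in $\cC$. Therefore
$h^k$ changes by at most $o_{m+1}(x)$ along any step within $\cC$ from
$(x,-m-1)$.

For $\norm{a-b}\le L$ consider the event that $(a,-m-L^2)$ is joined to both
$(a,-m)$ and $(b,-m)$ by paths that are open before time $-m$. It is independent
of $\cG_{-m}$. By the FKG inequality and Lemma~\ref{lem:llt}, its probability is
at least $u^\circ_{L^2}(0)u^\circ_{L^2}(b-a)\ge cL^{-2d}$. If it occurs and
$\xi_{-m}(a)\xi_{-m}(b)=1$, both paths lie in $\cC$. Summing along them and
using the Cauchy--Schwarz inequality, we obtain
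\[
 cL^{-2d}\xi_{-m}(a)\xi_{-m}(b)\bigl(h_m(a)^k-h_m(b)^k\bigr)^2
 \le4L^2\,\bE\Bigl[\sum_{j=1}^{L^2}\sum_{\norm{x-a}\le L^2}o_{m+j}(x)^2
 \Bigm|\cG_{-m}\Bigr].
\]
In the sum over $a,b$ each $x$ is counted at most $CL^{3d}$ times, so
\eqref{eq:dissip} gives \eqref{eq:poinc}. Telescoping gives
\eqref{eq:potential}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nash}]
We may assume that $n$ is large. Take $L=\lceil n^\eta\rceil$, where $\eta>0$
is as small as we wish. Exponents of $L$ below do not depend on $\eta$.

\smallskip\noindent\emph{Step 1: the mass.} Let $k=1$ and $m<n$. Write
$J=J^\psi_{z,-m-1}$. Let $\osc_m(z)$ be the oscillation of $h_m$ on
$\{a:\norm{a-z}\le L/2,\ \xi_{-m}(a)=1\}$, taken to be zero if this set is empty.
We have $\partial_{z,-m-1}M_{m+1}=\sum_aJ(a)h_m(a)$. Since $J$ has mass zero and
is supported on the backbone,
\[
 |\partial_{z,-m-1}M_{m+1}|\le L\osc_m(z)+|J|_1\mathbf 1_{\{|J|_1>L\}}
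 +\sum_{\norm{a-z}>L/2}|J(a)|.
\]
By Lemma~\ref{lem:J}, the $L^q$ norms of the last two terms have a negligible
sum over $m<n$ and $\norm z\le2n$. For $\norm z>2n$ the left side itself has
norm at most $Ce^{-c\norm z}$. The variable $\osc_m(z)$ is $\cG_{-m}$-measurable,
and $\sum_z\osc_m(z)^2\le CL^d\cE_m$. The first inequality in \eqref{eq:burk}
therefore gives
\[
 \norm{M_n}_q^2\le C+CL^{d+2}\norm{S_{n-1}}_{q/2},\qquad
 S_m\coloneqq\sum_{j=0}^m\cE_j.
\]
We bound $S_{n-1}$ by Garsia's argument. With $S_{-1}=0$,
\[
 S_{n-1}^q\le q\sum_{j<n}S_j^{q-1}\cE_j
 =q\sum_{m<n}(S_m^{q-1}-S_{m-1}^{q-1})\sum_{j=m}^{n-1}\cE_j.
\]
By \eqref{eq:potential} and $Y_m\le\bE[M_n\mid\cG_{-m}]$, this implies
$\bE S_{n-1}^q\le CL^{5d+4}\bE[S_{n-1}^{q-1}M_n]$. H\"older's inequality gives
$\norm{S_{n-1}}_q\le CL^{5d+4}\norm{M_n}_q$. Thus
$\norm{M_n}_q^2\le C+CL^{6d+6}\norm{M_n}_q$. As $\norm{M_n}_q$ is finite, the
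first bound in \eqref{eq:apriori} follows.

\smallskip\noindent\emph{Step 2: decay.} For finitely supported $v\ge0$ on
$\bZ^d$ and every integer $\lambda\ge1$,
\begin{equation}\label{eq:nash}
 \sum_jv(j)^{2k}\le C\lambda^2\sum_{j\sim j'}\bigl(v(j)^k-v(j')^k\bigr)^2
 +C\lambda^{-d(2k-1)}|v|_1^{2k},
\end{equation}
where $j\sim j'$ denotes nearest neighbours. To see this, apply the Poincar\'e
inequality, centred at a median, to $v^k$ on each cube of a partition into cubes
of side $\lambda$. A median of $v$ on a cube is at most $2\lambda^{-d}$ times
the sum of $v$ over that cube.

Now partition $\bZ^d$ into cells of side $\lfloor L/2\rfloor$, indexed by
$j\in\bZ^d$, and let $m\le n$. Outside an event of negligible probability,
$\psi_{-m}\le L$ on $[-n,n]^d$, and every cell meeting $[-2n,2n]^d$ contains a
site with $\xi_{-m}=1$. For the latter claim, apply Lemma~\ref{lem:reg} to the
walk started at the centre of the cell $\lfloor L/5\rfloor$ steps earlier. Let
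$v(j)$ be the maximum of $\xi_{-m}h_m$ on cell $j$. On the good event,
\[
 Y_m\le L^{d+1}\sum_jv(j)^{2k},\qquad |v|_1\le M_m,\qquad
 \sum_{j\sim j'}\bigl(v(j)^k-v(j')^k\bigr)^2\le\cE_m.
\]
Put $y_m=\bE Y_m$. By Step~1, $\bE M_m^{2k}\le CL$, and the contribution of the
bad event to $y_m$ is negligible. So \eqref{eq:poinc} and \eqref{eq:nash} give,
with $B=CL^{6d+3}$ and for all $m,\lambda\le n$,
\[
 y_m\le B\lambda^2(y_m-y_{m+L^2})+\kappa,\qquad
 \kappa\coloneqq B\lambda^{-d(2k-1)}.
\]
Equivalently, $y_{m+L^2}-\kappa\le(1-B^{-1}\lambda^{-2})(y_m-\kappa)$. Choose
$\lambda=\lfloor(n/(BL^3))^{1/2}\rfloor$ and iterate $\lfloor n/L^2\rfloor$
times. Since $y_0=1$ and $y$ is non-increasing, $y_n\le\kappa+e^{-L/2}$. Hence,
for all $k$ and $\varepsilon>0$,
\begin{equation}\label{eq:decay}
 \bE\max_x\bigl(\xi_{-n}(x)h_n(x)\bigr)^{2k}\le y_n
 \le Cn^{-d(2k-1)/2+\varepsilon}.
\end{equation}
Taking $k$ large gives
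$\norm{\max_x\xi_{-n}(x)h_n(x)}_q\le Cn^{-d/2+\varepsilon}$. For general $x$ and
$m=\lfloor n/2\rfloor$,
\[
 h_n(x)\le\max_a\xi_{-m}(a)h_m(a)+P^{(x,-n)}_\omega(\xi_{-m}(X_{-m})=0).
\]
The last term is exponentially small in $L^q$ by Lemma~\ref{lem:reg}, and only
$\norm x\le n$ matters. This proves the second bound in \eqref{eq:apriori}.

\smallskip\noindent\emph{Step 3: the gradient.} Let $k=1$. In this step
$\varepsilon$ may change from line to line, but can be made arbitrarily small.
By \eqref{eq:potential} and \eqref{eq:decay} there is $m\in[n,2n]$ with
$\bE\cE_m\le Cn^{-d/2-1+\varepsilon}$. By shift invariance, for all $t$ and
$\norm{a-b}\le L$,
\[
 \bE\Bigl[\xi_t(a)\xi_t(b)\sum_y
 \bigl(P_{t,t+m}(a,y)-P_{t,t+m}(b,y)\bigr)^2\Bigr]\le\bE\cE_m.
\]
Use the Cauchy--Schwarz inequality for $\norm{y-a}\le n^{1/2+\varepsilon}$, and
\eqref{eq:tail} for the other $y$. This gives
\[
 \bigl\lVert\xi_t(a)\xi_t(b)\,|P_{t,t+m}(a,\cdot)-P_{t,t+m}(b,\cdot)|_1
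 \bigr\rVert_2\le Cn^{-1/2+\varepsilon}.
\]
At time $t=\lfloor L/3\rfloor$ the walks from $0$ and $e$ are within distance
$L$. By Lemma~\ref{lem:reg}, both are in $\cC$ up to a negligible probability.
Summing over the at most $CL^{2d}$ pairs of positions gives
$\norm{\,|\rho_{t+m}|_1}_2\le Cn^{-1/2+\varepsilon}$. Since $|\rho_n|_1$ is
non-increasing in $n$ and at most $2$, we conclude that
$\norm{\,|\rho_n|_1}_q\le Cn^{-1/q+\varepsilon}$ for all $n\ge1$ and $q\ge2$.

Finally, with $t=\lfloor n/2\rfloor$ we have
$|\rho_n(y)|\le|\rho_t|_1\max_xP_{t,n}(x,y)$. H\"older's inequality and
\eqref{eq:apriori} give $\norm{\rho_n(y)}_3\le Cn^{-d/2-1/3+\varepsilon}$. This
implies $\mathrm G(3,3/10)$ for $\norm y\le n^{1/2+1/(40A)}$. For larger $y$ use
\eqref{eq:tail} and the fact that $\rho_n(y)=0$ if $\norm y>n+1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:fluct}}\label{sec:fluct}

Fix $n$ and $y$, and write $m=n-t$ for $t<n$. Summing $\mathrm G(q',\beta)$
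along a lattice path gives
\begin{equation}\label{eq:chain}
 \norm{P_{t+1,n}(a,y)-P_{t+1,n}(z,y)}_{q'}
 \le C(1+\norm{a-z})^{A+1}m^{-\beta}W_m(y-z).
\end{equation}
Since $J^\psi_{z,t}$ has mass zero,
\[
 \partial_{z,t}(\psi_tP_{t,n})(y)
 =\sum_aJ^\psi_{z,t}(a)\bigl(P_{t+1,n}(a,y)-P_{t+1,n}(z,y)\bigr).
\]
By Lemma~\ref{lem:J}, \eqref{eq:chain} and H\"older's inequality, its $L^q$ norm
is at most $Cm^{-\beta}W_m(y-z)$. As $(\psi_tP_{t,n})(y)$ is a shift of $M_m$,
\eqref{eq:burk} gives $\norm{\varphi-M_j}_q^2\le C\sum_{m>j}m^{-2\beta-d/2}$.
This proves the first assertion, because $2\beta+d/2>1$.

For the second assertion consider the martingale
\begin{equation}\label{eq:N}
 N_t\coloneqq\bE[P_{0,n}(0,y)\mid\cG_t]-g_n(y)(\psi_tP_{t,n})(y),\qquad t\le n.
\end{equation}
Its first term is $(\nu_tP_{t,n})(y)$ for $t\ge0$, and $P_{0,n}(0,y)$ for
$t\le0$. We have $N_{-\infty}=R_n(y)$, and $\norm{N_n}_q\le Cn^{-1/2}W_n(y)$ by
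\eqref{eq:nu}. The argument above, with $J^\nu_{z,t}-g_n(y)J^\psi_{z,t}$ in
place of $J^\psi_{z,t}$, gives
$\norm{\partial_{z,t}N_t}_q\le Ca_t(z)m^{-\beta}W_m(y-z)$, where
\[
 a_t(z)=\begin{cases}g_n(y),&t<0,\\
 |g_t(z)-g_n(y)|+(t+1)^{-1/2}W_t(z),&t\ge0.\end{cases}
\]
For $0\le t\le n/2$ we have
\[
 a_t(z)\le CW_t(z)+CW_n(y),\qquad
 W_m(y-z)\le CW_n(y)\bigl(1+\norm z/\sqrt{t+1}\bigr)^A.
\]
For $n/2<t<n$, differentiating the Gaussian gives
\[
 a_t(z)\le C(m/n)^{1/2}W_n(y)\bigl(1+\norm{y-z}/\sqrt m\bigr)^{A+1}.
\]
The polynomial factors are absorbed by taking a larger exponent in $W_t(z)$ in
the first case, and in $W_m(y-z)$ in the second. Summing over $z$, we find
\begin{equation}\label{eq:layers}
 \sum_z\norm{\partial_{z,t}N_t}_q^2\le CW_n(y)^2\times
 \begin{cases}m^{-2\beta-d/2},&t<0,\\
 n^{-2\beta}(t+1)^{-d/2},&0\le t\le n/2,\\
 n^{-1}m^{1-2\beta-d/2},&n/2<t<n.\end{cases}
\end{equation}
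Since $\beta\le1/2$, the last expression is at most $n^{-2\beta}m^{-d/2}$. The
sum of \eqref{eq:layers} over all $t<n$ is therefore at most
$Cn^{1-2\beta}r_n^2W_n(y)^2$, and \eqref{eq:burk} completes the proof.\qed

\section{The optimal gradient bound: proof of Proposition~\ref{prop:grad}}
\label{sec:grad}

Put $\varepsilon=\alpha/12$ and
\[
 b_n\coloneqq\max_{0\le t\le n}\sqrt{t+1}\sum_x\norm{\rho_t(x)}_q\in[2,\infty).
\]
We derive a Gronwall inequality for this sequence.

\smallskip\noindent\emph{Step 1: the quenched mean.} Since
$\sum_yP_{0,n}(v,y)=1$, \eqref{eq:alpha} gives
\[
 \Norm{\sum_yg_n(y-v)\varphi_n(y)-1}_{2q}\le Cn^{-\alpha}
 \qquad\text{for all }v\in\bZ^d.
\]
For $v=\lceil n^{(1-\alpha)/2}\rceil e_i$, Taylor's formula gives
\[
 g_n(y-v)-g_n(y)=\frac{v\cdot y}{\sigma^2n}g_n(y)+O(n^{-\alpha}W_n(y)).
\]
Hence $\norm{\sum_yy_ig_n(y)\varphi_n(y)}_{2q}\le Cn^{(1-\alpha)/2}$. Using
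\eqref{eq:alpha} once more, we get
\begin{equation}\label{eq:mean}
 \norm{E^{(0,0)}_\omega[X_n]}_{2q}\le Cn^{(1-\alpha)/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: decoupling.} If $t\ge1$ and the variables
$\zeta_x$ are $\cG_t$-measurable, then
\begin{equation}\label{eq:decouple}
 \sum_x\norm{\rho_t(x)\zeta_x}_q
 \le Ct^{\varepsilon-1/2}b_t\sup_x\norm{\zeta_x}_{2q}.
\end{equation}
It suffices to check this for large $t$. With $L=\lceil t^{\varepsilon/d}\rceil$
we have $|\rho_t(x)|\le\sum_{\norm{x'-x}\le L}|\rho_{t-L}(x')|$. Define
$\tilde\rho$ as $\rho_{t-L}$, but with $\xi^t$ in place of $\xi$. Then
$\tilde\rho$ is independent of $\cG_t$. By \eqref{eq:life} it equals
$\rho_{t-L}$ outside an event of probability $Ct^{d+1}e^{-cL}$. Both functions
are bounded by one and supported in $[-t,t]^d$. Independence and H\"older's
inequality give
\[
 \norm{\rho_{t-L}(x')\zeta_x}_q
 \le\bigl(\norm{\rho_{t-L}(x')}_q+Ce^{-cL}\bigr)\norm{\zeta_x}_{2q}.
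\]
Summing over $\norm{x'}\le t$ and $\norm{x-x'}\le L$ proves \eqref{eq:decouple}.

For $t\le t'\le2t$ we have
$D_{t'}-D_t=\sum_x\rho_t(x)E^{(x,t)}_\omega[X_{t'}-x]$. So \eqref{eq:mean} and
\eqref{eq:decouple} imply
\begin{equation}\label{eq:dipole}
 \norm{D_{t'}-D_t}_q\le Ct^{-\alpha/4}b_t.
\end{equation}

\smallskip\noindent\emph{Step 3: iteration.} Let $n$ be large, and let $t$ be
the power of two in $(n^{1-\alpha}/2,n^{1-\alpha}]$. Put $T=\lfloor n/2\rfloor$
and
\[
 \Phi=M_{n-T}(\sigma_{(y,n)}\omega),\qquad
 \zeta_x=P_{t,n}(x,y)-\Phi\bigl(g_n(y)-x\cdot\nabla g_n(y)\bigr).
\]
Then $\Phi$ is $\cG_T$-measurable and $\zeta_x$ is $\cG_t$-measurable. Since
$\rho_t$ has mass zero,
\[
 \rho_n(y)=-\Phi\,D_t\cdot\nabla g_n(y)+\sum_x\rho_t(x)\zeta_x.
\]
For $\norm x\le t^{1/2+\varepsilon}\le\sqrt n$, \eqref{eq:alpha} and Taylor's
formula for $g_{n-t}(y-x)$ give
\[
 \norm{\zeta_x}_{2q}\le C\bigl(n^{-\alpha}+t^{1+2\varepsilon}/n\bigr)W_n(y)
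 \le Cn^{2\varepsilon-\alpha}W_n(y).
\]
For the other $x$ with $\norm x\le t+1$, the norm $\norm{\rho_t(x)}_{2q}$ is
negligible by \eqref{eq:tail}, and trivially
$\norm{\zeta_x}_{2q}\le n^CW_n(y)$. Thus \eqref{eq:decouple} yields
\begin{equation}\label{eq:gradexp}
 \norm{\rho_n(y)+\Phi\,D_t\cdot\nabla g_n(y)}_q
 \le Cn^{-1/2-\alpha/4}b_tW_n(y).
\end{equation}
Replacing $\xi$ by $\xi^T$ in $D_t$, as in Step~2, shows that
$\norm{\Phi D_t}_q\le C(1+\norm{D_t}_q)$. With \eqref{eq:dipole} we obtain
\begin{equation}\label{eq:gronwall}
 \sqrt{n+1}\,\norm{\rho_n(y)}_q
 \le CW_n(y)\Bigl(1+\sum_{j\ge0:\,2^j\le n/2}2^{-j\alpha/4}b_{2^j}\Bigr).
\end{equation}
After increasing $C$ this holds for all $n$. Summing over $y$ gives
$b_{2^i}\le C+C\sum_{j<i}2^{-j\alpha/4}b_{2^j}$. By the discrete Gronwall lemma,
$\sup_nb_n\le C\prod_{j\ge0}(1+C2^{-j\alpha/4})<\infty$. Now
\eqref{eq:gronwall} is $\mathrm G(q,1/2)$, and \eqref{eq:dipole} shows that
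$D_t$ has a limit $D$ with
\begin{equation}\label{eq:Drate}
 \norm{D_t-D}_q\le Ct^{-\alpha/4}.
\end{equation}
This completes the proof.\qed

\section{The lower bound: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The upper bound follows from Theorem~\ref{thm:main}. For the lower bound we show
that local changes of the environment move the quenched mean. We treat $p_n$;
the proof for $g_n$ is identical. Put
\[
 F(y)=P_{0,n}(0,y)-p_n(y)\varphi_n(y),\qquad S=\xi_0(0)\sum_yy_1F(y).
\]
It suffices to prove that $\bE S^2\ge cnr_n^2$. Indeed, H\"older's inequality
and Theorem~\ref{thm:main} give
\[
 \norm S_2\le\sum_y|y_1|\,\norm{F(y)}_1^{1/3}\norm{F(y)}_4^{2/3}
 \le(\bE\Delta_n)^{1/3}\Bigl(\sum_y|y_1|^{3/2}\norm{F(y)}_4\Bigr)^{2/3}
 \le C(\bE\Delta_n)^{1/3}\sqrt n\,r_n^{2/3}.
\]

\smallskip\noindent\emph{Step 1: two sites with different means.} Let
$V^\ell_m=e_1\cdot\bigl(E_\omega^{(\ell e_1,0)}[X_m]
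-E_\omega^{(-\ell e_1,0)}[X_m]\bigr)$. As $m\to\infty$ it converges in $L^2$ to
a sum $V^\ell_\infty$ of $2\ell$ consecutive shifts of $e_1\cdot D^{e_1}$. Each
of these has mean one, so $V^\ell_\infty/(2\ell)\to1$ by the ergodic theorem. By
the FKG inequality, $\bE[\xi_0(\ell e_1)\xi_0(-\ell e_1)]\ge\theta^2$. We can
therefore fix $\ell\ge2$ such that
\begin{equation}\label{eq:V}
 \norm{\xi_0(\ell e_1)\xi_0(-\ell e_1)V^\ell_m}_2\ge c
 \qquad\text{for all large }m.
\end{equation}

\smallskip\noindent\emph{Step 2: a switch.} Let
$\Lambda=\{x:\norm x\le\ell+1\}\times\{0,\dots,\ell+1\}$. In the configuration
$\eta$ on $\Lambda$ the open sites are $(\pm je_1,j)$, $0\le j\le\ell$, and the
two \emph{exits} $(\pm\ell e_1,\ell+1)$. In $\eta'$ we also open the sites
$((j-1)e_1,j)$, $1\le j\le\ell$. In both configurations an open path can enter
$\Lambda$ only at $(0,0)$, can leave it only from an exit, and can reach either
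exit. If both exits are in $\cC$, the walk from $(0,0)$ takes the exit
$(\ell e_1,\ell+1)$ with probability $1/2$ under $\eta$ and $2/3$ under $\eta'$.
If exactly one exit is in $\cC$, the walk takes that exit in both cases.

Insert $\eta$ or $\eta'$ in $\Lambda+(z,t)$, where $1\le t\le n/2$, and denote
the resulting values of $S$ by $S^\eta$ and $S^{\eta'}$. The field $\xi$ is the
same in both cases outside this box, and at all times up to $t$. So
$\xi_0(0)P_{0,t}(0,\cdot)$ is the same. So is $\varphi_t$, which by
Theorem~\ref{thm:Q} is the limit of $\sum_xP_{t-N,t}(x,\cdot)$. Both measures
are supported on the backbone, and $\varphi_n=\varphi_tP_{t,n}$. Therefore
\begin{equation}\label{eq:switch}
 S^{\eta'}-S^\eta=\tfrac16\,\xi_0(0)\,I\,
 \bigl(P_{0,t}(0,z)V-\varphi_t(z)V'\bigr),
\end{equation}
where the right side is evaluated with $\eta$ inserted. Here $I$ is the
indicator that both exits are in $\cC$ and, with $t'=t+\ell+1$,
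\[
 V=\sum_yy_1\bigl(P_{t',n}(z+\ell e_1,y)-P_{t',n}(z-\ell e_1,y)\bigr).
\]
The variable $V'$ is the same sum with $y_1p_n(y)$ in place of $y_1$.

On level $t'$ the variables $I$ and $V$ depend only on the states of the exits.
After the insertion they are thus $\cG_{t'+1}$-measurable, and
$\norm{IV}_2\ge c$ by \eqref{eq:V}. On $\{I=1\}$ we have $(z,t)\in\cC$. By
\eqref{eq:consistent}, the conditional expectation of $\xi_0(0)P_{0,t}(0,z)$
given $\cG_{t'+1}$ is then at least $u^\circ_t(z)$. The insertion increases
norms by at most a constant factor, so $\mathrm G(4,1/2)$ gives
\[
 \norm{\varphi_t(z)V'}_2\le Cn^{-1/2}\sup_y|y_1p_n(y)|\le Cn^{-d/2}.
\]
By \eqref{eq:switch} and Lemma~\ref{lem:llt} there are $t_0$ and $c_0>0$ such
that
\begin{equation}\label{eq:effect}
 \bigl\lVert\bE[S^{\eta'}-S^\eta\mid\cG_{t+\ell+2}]\bigr\rVert_2
 \ge cu^\circ_t(z)-Cn^{-d/2}\ge c't^{-d/2}
\end{equation}
whenever $t_0\le t\le c_0n$ and $\norm z\le\sqrt t$.

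\smallskip\noindent\emph{Step 3: summation.} For $t\in(\ell+2)\bZ$ and
$z\in(2\ell+3)\bZ^d$ the boxes $\Lambda+(z,t)$ are disjoint. The variables
\[
 S_{z,t}=\bE[S\mid\cG_{t+\ell+2},\,\omega|_{\Lambda+(z,t)}]
 -\bE[S\mid\cG_{t+\ell+2}]
\]
are therefore projections of $S$ onto mutually orthogonal subspaces of $L^2$.
The configurations $\eta$ and $\eta'$ have fixed positive probabilities, so
\eqref{eq:effect} gives $\bE S_{z,t}^2\ge ct^{-d}$ in the stated range. By
Bessel's inequality, for large $n$,
\[
 \bE S^2\ge c\sum_{t\in(\ell+2)\bZ\cap[t_0,c_0n]}t^{-d/2}\ge c'nr_n^2.
\]
This completes the proof.\qed

\section{The first correction: proof of Theorem~\ref{thm:second}}
\label{sec:second}

Let $d\ge3$ and let $n$ be large. In this section $O(a)$ denotes a random
variable whose $L^q$ norm is at most $C_qa$ for every $q$. We return to the
martingale \eqref{eq:N}. By \eqref{eq:burk} and \eqref{eq:layers} with
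$\beta=1/2$, only the first and last few levels matter: for $1\le k\le n^{1/8}$,
\begin{equation}\label{eq:ends}
 R_n(y)=N_{n-k}+(N_0-N_k)+O\bigl(n^{-1/2}k^{-1/4}W_n(y)\bigr).
\end{equation}

\smallskip\noindent\emph{Step 1: the last levels.} Define
\[
 \Psi^k\coloneqq\sum_{s\ge0}\sum_{a,b}b\,\pi^s_{-k}(b,a)P_{-k,0}(a,0).
\]
By symmetry $\bE\Psi^k=0$. For $0\le k\le n^{1/8}$, $s\ge0$ and
$\norm{b-y}\le k+s$ we have
\[
 |u_{n-k-s}(b)-g_n(y)-(b-y)\cdot\nabla g_n(y)|\le C(1+s)^Cn^{-3/4}W_n(y).
\]
For $s\le n/4$ this follows from Lemma~\ref{lem:llt} and Taylor's formula. For
$s>n/4$ each term satisfies the bound separately. With \eqref{eq:expansion} we
obtain
\begin{equation}\label{eq:late}
 N_{n-k}=\nabla g_n(y)\cdot\Psi^k(\sigma_{(y,n)}\omega)
 +O\bigl((k+1)^dn^{-3/4}W_n(y)\bigr).
\end{equation}
Taking expectations with $k=0$ gives
\begin{equation}\label{eq:pg}
 |p_n(y)-g_n(y)|\le Cn^{-3/4}W_n(y).
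\end{equation}
For fixed $k'\ge k\ge1$, \eqref{eq:layers} gives
$N_{n-k'}-N_{n-k}=O(n^{-1/2}k^{-1/4}W_n(y))$. Compare this with \eqref{eq:late}
at $y=\lfloor\sqrt n\rfloor e_i$ and let $n\to\infty$. It follows that
$\Psi^{k'}-\Psi^k=O(k^{-1/4})$. So there is $\Psi$ with
$\Psi^k=\Psi+O(k^{-1/4})$.

\smallskip\noindent\emph{Step 2: the first levels.} We now know \eqref{eq:alpha}
with $\alpha=1/2$ for all $q$. Hence \eqref{eq:gradexp} and \eqref{eq:Drate}
give
\begin{equation}\label{eq:rhoexp}
 \rho^e_n(y)=-\varphi_n(y)D^e\cdot\nabla g_n(y)+O\bigl(n^{-9/16}W_n(y)\bigr).
\end{equation}
Let $H_k(x)=\lim_n\bigl(E^{(x,k)}_\omega[X_n]-E^{(0,k)}_\omega[X_n]\bigr)$. This
limit exists in every $L^q$ by Proposition~\ref{prop:grad}. Put
\[
 \chi^k\coloneqq\sum_x\bigl(P_{0,k}(0,x)-\nu_k(x)\bigr)H_k(x)
 =\lim_{n\to\infty}\Bigl(E^{(0,0)}_\omega[X_n]
 -\bE\bigl[E^{(0,0)}_\omega[X_n]\bigm|\cG_k\bigr]\Bigr).
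\]
For $0\le t<n$, Lemma~\ref{lem:J} and the boundedness of $\norm{D_n}_q$ give
\[
 \partial_{z,t}\bE\bigl[E^{(0,0)}_\omega[X_n]\bigm|\cG_t\bigr]
 =\sum_aJ^\nu_{z,t}(a)\bigl(E^{(a,t+1)}_\omega[X_n]-E^{(z,t+1)}_\omega[X_n]\bigr)
 =O(W_t(z)).
\]
Since $\sum_{t\ge k}\sum_zW_t(z)^2\le Ck^{-1/2}$, \eqref{eq:burk} shows that
$\chi^k=\chi+O(k^{-1/4})$ for some $\chi$.

By \eqref{eq:Mrate},
\[
 N_0-N_k=\sum_x\bigl(P_{0,k}(0,x)-\nu_k(x)\bigr)
 \bigl(P_{k,n}(x,y)-P_{k,n}(0,y)\bigr)+O\bigl(n^{-3/4}W_n(y)\bigr).
\]
Only $\norm x\le k$ contributes. Apply shifts of \eqref{eq:rhoexp} along a
shortest lattice path from $0$ to $x$. For $x'$ on this path, replacing
$\nabla g_{n-k}(y-x')$ by $\nabla g_n(y)$ costs $O(kn^{-1}W_n(y))$. We get
\begin{equation}\label{eq:early}
 N_0-N_k=-\varphi_n(y)\chi^k\cdot\nabla g_n(y)
 +O\bigl(k^{d+1}n^{-9/16}W_n(y)\bigr).
\end{equation}
Take $k=\lceil n^{1/(32(d+1))}\rceil$ in \eqref{eq:ends}, \eqref{eq:late} and
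\eqref{eq:early}. This proves \eqref{eq:second} with $\delta=1/(128(d+1))$.

\smallskip\noindent\emph{Step 3: the almost sure limit.} For $v\in\bR^d$ let
\[
 \Gamma_n(v)=\sqrt n\sum_y
 \bigl|\nabla g_n(y)\cdot(\Psi_n(y)-v\varphi_n(y))\bigr|.
\]
By \eqref{eq:second} and \eqref{eq:pg},
$\sqrt n\Delta_n-\Gamma_n(\chi)=O(n^{-\delta})$. This difference tends to zero
almost surely by the Borel--Cantelli lemma. For fixed $v$, a Riemann sum
approximation gives
\[
 \bE\Gamma_n(v)\longrightarrow
 \bE\int_{\bR^d}|\nabla g_1(x)\cdot(\Psi-v\varphi)|\,dx=\Gamma(v).
\]
In $M_k$ and $\Psi^k$, keep only the terms $\pi^s$ with $s\le k$, and replace
$\xi$ by $\xi^k$. The resulting variables depend only on sites within distance
$Ck$ of the origin. By (ii), \eqref{eq:life}, \eqref{eq:Mrate} and Step~1, they
differ from $\varphi$ and $\Psi$ by $O(k^{-1/4})$. After this replacement,
$\Gamma_n(v)$ splits into at most $Ck^d$ sums of independent terms. The
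Marcinkiewicz--Zygmund and Cauchy--Schwarz inequalities give
\[
 \Gamma_n(v)-\bE\Gamma_n(v)=O\bigl(k^{-1/4}+k^{d/2}n^{-d/4}\bigr).
\]
Choosing $k=\lceil n^{1/4}\rceil$ shows that, almost surely,
$\Gamma_n(v)\to\Gamma(v)$ for all rational $v$. The functions $\Gamma_n$ are
convex, so the convergence then holds for all $v$, in particular for
$v=\chi(\omega)$.

\smallskip\noindent\emph{Step 4: positivity.} Suppose that $\Gamma(v)=0$ for some
$v$. Then $\Psi=v\varphi$ almost surely. Taking expectations gives $v=0$ and
$\Psi=0$. Decomposing $\Psi^{k+1}$ according to the last step of the walk and
letting $k\to\infty$ gives
\[
 \Psi=\sum_x\bigl(\Psi_{-1}(x)+x\varphi_{-1}(x)\bigr)K_{-1}(x,0).
\]
Hence $\sum_xx\varphi_{-1}(x)K_{-1}(x,0)=0$ almost surely. With positive
probability, $\widetilde\Omega$ occurs and $(e_1,-1)$ is the only open site of
which $(0,0)$ is a successor. On this event the last sum equals $\varphi e_1$,
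which is non-zero by Theorem~\ref{thm:Q}. This contradiction shows that
$\Gamma>0$ everywhere.\qed

\begin{thebibliography}{99}
\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat.
\emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}.
Springer, 2019.

\bibitem{BRAS} M.~Bal\'azs, F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
The random average process and random walk in a space-time random environment
in one dimension. \emph{Comm. Math. Phys.} 266 (2006).

\bibitem{BCR} N.~Berger, M.~Cohen and R.~Rosenthal.
Local limit theorem and equivalence of dynamic and static points of view for
certain ballistic random walks in i.i.d.\ environments.
\emph{Ann. Probab.} 44 (2016). arXiv:1405.6819.

\bibitem{BBDS1} S.~A.~Bethuelsen, M.~Birkner, A.~Depperschmidt and T.~Schl\"uter.
Local limit theorems for a directed random walk on the backbone of a
supercritical oriented percolation cluster. arXiv:2105.09030 (2021).

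\bibitem{BBDS2} S.~A.~Bethuelsen, M.~Birkner, A.~Depperschmidt and T.~Schl\"uter.
Quenched local limit theorem for a directed random walk on the backbone of a
supercritical oriented percolation cluster for $d\ge1$. arXiv:2410.14302 (2024).

\bibitem{BCDG} M.~Birkner, J.~\v{C}ern\'y, A.~Depperschmidt and N.~Gantert.
Directed random walk on the backbone of an oriented percolation cluster.
\emph{Electron. J. Probab.} 18 (2013). arXiv:1204.2951.

\bibitem{BMP} C.~Boldrighini, R.~A.~Minlos and A.~Pellegrinotti.
Almost-sure central limit theorem for a Markov model of random walk in dynamical
random environment. \emph{Probab. Theory Related Fields} 109 (1997).

\bibitem{DG} A.~Dunlap and Y.~Gu.
A quenched local limit theorem for stochastic flows. arXiv:2105.07907 (2021).

\bibitem{GO} A.~Gloria and F.~Otto.
An optimal variance estimate in stochastic homogenization of discrete elliptic
equations. \emph{Ann. Probab.} 39 (2011).

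\bibitem{MO} J.-C.~Mourrat and F.~Otto.
Anchored Nash inequalities and heat kernel bounds for static and dynamic
degenerate environments. \emph{J. Funct. Anal.} 270 (2016).

\bibitem{Nash} J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.} 80 (1958).

\bibitem{Per} T.~Peretz.
Environment viewed from the particle and slowdown for ballistic RWRE in low
dimensions. arXiv:2204.12238 (2022).

\bibitem{RAS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
An almost sure invariance principle for random walks in a space-time random
environment. \emph{Probab. Theory Related Fields} 133 (2005).
\end{thebibliography}

\end{document}
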